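# Exact Divergence Law for the Critical Temperature of Long-range Lennard-Jones-like Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical $D$-dimensional fluids with pair potential $r^{-n}-r^{-\alpha}$, $n>2D$, are treated rigorously. Simulations with $n=12$ have suggested that the liquid-gas critical temperature and pressure are proportional to $N^*=(N^{1-\alpha/D}-1)/(1-\alpha/D)$, and so diverge as $(\alpha-D)^{-1}$. We disprove this and find the correct law. The critical temperature is of exact order $(N^*)^{n/(n-\alpha)}$, both when $N\to\infty$ with $0<\alpha<D$ and when $\alpha\downarrow D$ in the infinite system. For $n=12$ and $D=3$, $T_c$ and $P_c$ diverge as $(\alpha-3)^{-4/3}$ and $(\alpha-3)^{-5/3}$. At fixed density the condensation temperature is asymptotic to a multiple of $(N^*)^{n/(n-\alpha)}/\ln N^*$. We determine this multiple for all $0<\alpha\le D$ and for $\alpha\downarrow D$.

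PACS numbers: 05.20.Jj, 05.70.Ce, 05.70.Fh

---

A system of $N$ particles with a nonintegrable attraction has no thermodynamic limit in the ordinary sense. One must then ask how temperature, density and pressure should grow with $N$ if a nontrivial thermodynamics is to survive. For an attraction $r^{-\alpha}$ in $D$ dimensions, the answer proposed in [1,2] is to leave the density alone and to measure temperature and pressure in units of

$$N^*=\frac{N^{1-\alpha/D}-1}{1-\alpha/D}.\tag{1}$$

After a first study by Grigera [3], Curilef and Tsallis [4] tested this rule on $(12,\alpha)$ fluids of up to 512 particles. They concluded that $T_c/N^*$ and $P_c/N^*$ have finite limits for every $\alpha$, and that $T_c$ and $P_c$ diverge as $1/(\alpha-D)$ when $\alpha\downarrow D$.

For particles with a *hard* core and $\alpha\le D$, Vollmayr-Lee and Luijten [5] derived this scaling from Lebowitz-Penrose theory [6] and offered it as an explanation of the simulations. Camp [7] found numerically that van der Waals theory becomes accurate for such particles as $\alpha\downarrow D$. For $\alpha>D$ even the existence of a transition is delicate. It has been proved for one-dimensional gases [8], for modified Kac interactions [9,10], for saturated interactions [11] and for specially constructed radial potentials [12]. None of these works gives the divergence law of a Lennard-Jones-like fluid.

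Our aim is to establish that law. A soft core $r^{-n}$ shrinks when heated, so a hotter fluid condenses at a higher density, where the attraction is stronger. Balancing $T$, the repulsion $\rho^{n/D}$ and the attraction $N^*\rho^{\alpha/D}$ suggests the scales

$$T_0=(N^*)^{\frac n{n-\alpha}},\qquad \rho_0=(N^*)^{\frac D{n-\alpha}},\qquad P_0=\rho_0T_0 .\tag{2}$$

A similar balance gives the $N^{4/3}$ law of gravitating fermions [13]. The task is to prove that the transition really occurs at these scales.

We take $k_B=1$ and

$$v(r)=r^{-n}-r^{-\alpha},\qquad n>2D,\quad 0<\alpha<n .\tag{3}$$

The potential of [4] is the case $n=12$, after a change of units that depends continuously on $\alpha$. For $\alpha\le D$ we use the setting of [4]: the canonical ensemble in a periodic cube of volume $V=L^D$, with $v$ cut off at $L/2$. For $\alpha>D$ we take the thermodynamic limit first, so that $N^*=D/(\alpha-D)$, and use the grand canonical pressure $P(T,\mu)$. Its left and right derivatives in $\mu$ are the densities $\rho_-\le\rho_+$.

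Soft spheres are expected to freeze at every temperature, so the definition of $T_c$ must separate condensation from freezing. We use the condition $P<\rho T$, which a purely repulsive fluid never satisfies.

- For $\alpha\le D$, $T_c(\alpha;N)$ is the supremum of the temperatures whose isotherm has a point with $\partial P/\partial V\ge0$ and, at that or a smaller volume, $PV<NT$.
- For $\alpha>D$, a *condensation point of ratio* $\kappa\ge1$ is a pair $(T,\mu)$ with $\rho_+>\kappa\rho_-$ and $P<\rho_+T$. The supremum of their temperatures is $T_c(\alpha;\kappa)$. We write $T_c(\alpha)$ for the case $\kappa=1$.

Dropping the condition on $P$ could only raise $T_c$, so our lower bounds do not depend on it. We write $X\asymp Y$ when $X/Y$ stays between two positive constants.

**Theorem 1.** *For $0<\alpha<D$ and $N\to\infty$, $T_c(\alpha;N)\asymp T_0$. The upper bound also holds for $\alpha=D$.*

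Let $\omega$ be the volume of the unit ball. Let $f_\theta(u)$ be the free energy per unit volume of the soft-sphere gas $r^{-n}$ at temperature $\theta$ and density $u$. The van der Waals pressure is

$$p_W(\theta,\mu)=\max_{u\ge0}\Phi(u),\qquad \Phi(u)=\mu u-f_\theta(u)+\tfrac12\omega u^2 .\tag{4}$$

Define $\theta_c(\kappa)$ from $p_W$ as $T_c(\alpha;\kappa)$ was defined from $P$. Then $\theta_c(\kappa)\uparrow\theta_c(1)$ as $\kappa\downarrow1$.

**Theorem 2.** *Let $\alpha\downarrow D$.*

*(a) $0<\theta_c(1)\le\liminf T_c(\alpha)/T_0\le\limsup T_c(\alpha)/T_0<\infty$. Hence $T_c(\alpha)\asymp(\alpha-D)^{-n/(n-D)}$.*

*(b) $T_c(\alpha;\kappa)/T_0\to\theta_c(\kappa)$ for all but countably many $\kappa>1$.*

*(c) At all condensation points with $T\ge T_c(\alpha)/2$ one has $\rho_\pm\asymp\rho_0$ and $P\asymp P_0$. In this sense $P_c\asymp(\alpha-D)^{-(n+D)/(n-D)}$.*

Our last result concerns the equation of state at fixed density. Put $q=1+n/D$, and let $\mathcal E(m)$ be the minimum of $\sum_{i<j}r_{ij}^{-n}$ for $m$ points in the unit cube. Hardin and Saff [14] proved that $\mathcal E(m)/m^q$ tends to a constant $c_0\in(0,\infty)$. Define

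$$e_\alpha=\sup_{h\ge0,\ \int h=1}\Big\{\frac{1-\alpha/D}2\iint\frac{h(x)h(y)}{|x-y|^\alpha}\,dx\,dy-c_0\int h^q\Big\}\qquad(0<\alpha<D),\tag{5}$$

$$e_D=\max_{h>0}\Big(\frac{\omega h}2-c_0h^{n/D}\Big)=\frac{(n-D)\,\omega h_*}{2n},\qquad h_*=\Big(\frac{D\omega}{2nc_0}\Big)^{\frac D{n-D}} .\tag{6}$$

The supremum in (5) is finite because $q>2$ and the kernel is locally integrable. It is positive because $n>\alpha$. For $\alpha>D$ put $e_\alpha=e_D$.

**Theorem 3.** *Fix $\rho>0$ and let $T_b=e_\alpha T_0/\ln(\rho_0/\rho)$.*

*(a) Let $0<\alpha\le D$, $N\to\infty$ and $T/T_b\to t\in[0,\infty)$. The mean potential energy $U$ satisfies $U/(NT_0)\to-e_\alpha$ if $t<1$, and $U/(NT_0)\to0$ if $t>1$. This remains true if $\rho$ varies with $\rho/\rho_0\to0$.*

*(b) Let $\delta>0$ and let $\alpha>D$ be close enough to $D$. Then $\rho$ lies inside a coexistence interval $(\rho_-,\rho_+)$ for every $T\le(1-\delta)T_b$, and in none for $T\ge(1+\delta)T_b$.*

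In particular, at fixed $\rho$ and fixed $T/N^*$ the fluid is always condensed, and $U/(NN^*)\to-\infty$ for $0<\alpha\le D$. Logarithmic laws of this type are familiar from regularized gravitating gases [15] and from dilute cold fluids [16].

From now on we use the reduced variables $\theta=1/\beta=T/T_0$, $u=\rho/\rho_0$ and $p=P/P_0$, with $\rho_0^{-1/D}$ as unit of length. The energy becomes exactly

$$H=U_n-U_\alpha,\qquad U_n=\sum_{i<j}r_{ij}^{-n},\qquad U_\alpha=\frac1{N^*}\sum_{i<j}r_{ij}^{-\alpha}.$$

The letters $c$ and $C$ denote positive constants that may change from line to line. We shall use

$$\mathcal E(m)\ge c(m^q-1),\qquad \mathcal E(m)\ge(c_0-\delta)m^q-C_\delta m,\qquad\int_{1\le|x|\le N^{1/D}}\frac{dx}{|x|^{\alpha}}=\omega N^* .\tag{7}$$

Set $\gamma=n(1-\alpha/D)/(n-\alpha)$ for $\alpha\le D$. A dilation shows that the supremum in (5), taken with $\int h=x$, equals $e_\alpha x^{1+\gamma}$.

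**Lemma 1.** *Let $N\to\infty$ at fixed $\alpha\le D$, or let $N=\infty$ and $\alpha\downarrow D$. The following hold uniformly over configurations of $m\le N$ particles.*

*(a) $U_\alpha\le\frac14U_n+Cm$.*

*(b) If $\alpha\ge D$, then $H\ge-(e_D+o(1))m$.*

*(c) If $\alpha\le D$ and $u\to0$, then $H\ge-N[e_\alpha(m/N)^{1+\gamma}+o(1)]$. Moreover, for each $\delta>0$ there are eventually $N$ disjoint balls, of a radius $\eta$ depending only on $\delta$, such that $H\le-N(e_\alpha-\delta)$ whenever each ball holds one particle.*

*Proof.* Fix a small $\delta$ and choose $\ell_0\ge1$ with $C_\delta\ell_0^{-n}\le\delta$. For large $N^*$, the attraction of a pair closer than $\ell_0/\delta$ is at most $\delta$ times its repulsion. If $L\le2\ell_0/\delta$ no other pairs interact, and (a) and (b) are clear. Otherwise divide space into cubic cells with a side between $\ell_0$ and $2\ell_0$, and let $h(x)$ be the density in the cell containing $x$. Then

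$$U_n\ge(c_0-\delta)\int h^q-\delta m,\qquad U_\alpha\le\delta U_n+\frac{1+C\delta}{2N^*}\iint_{|x-y|\ge1}\frac{h(x)h(y)}{|x-y|^\alpha}.\tag{8}$$

Split the double integral at distance $N^{1/D}$. By (7) and Young's inequality it is at most $N^*\omega\int h^2+mN^{1-\alpha/D}$. The ratio $N^{1-\alpha/D}/N^*$ is bounded and tends to zero for $\alpha=D$. For $\alpha>D$ the second term is absent. Since $q>2$ this gives (a), and pointwise minimization over $h$ gives (b).

For the lower bound in (c) we may assume $\alpha<D$. Distances above $KN^{1/D}$ contribute at most $CK^{-\alpha}N$ to (8). Cut the torus open at a uniformly random origin. A pair closer than $KN^{1/D}$ keeps its distance with probability at least $1-DKu^{1/D}$. Hence, for some cut, the rest of the integral is at most $1+o(1)$ times its Euclidean counterpart. Rescale lengths by $N^{1/D}$, apply (5) with mass $m/N$, and let $K\to\infty$ and $\delta\to0$.

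To construct the balls, shrink an optimal $m$-point configuration by the factor $1-\delta$ and repeat it periodically. Different cells interact with energy $O(m^2)=o(m^q)$ per cell. After a dilation we obtain, for any density $h$, a periodic configuration with repulsive energy at most $(c_0+C\delta)h^q$ per unit volume.

For $\alpha=D$, fill a cube with this configuration at density $h_*$. All but $o(N)$ particles then see $\sum r^{-D}=(\omega h_*+o(1))\ln N$. For $\alpha<D$, take a nearly optimal step function in (5), dilate its finitely many cubes by $N^{1/D}$, and fill each at its own density, leaving a layer of unit width empty at the faces. The attraction is then a Riemann sum for (5). In both cases we adjust the particle number by $o(N)$, keeping the points separated, and get $H\le-N(e_\alpha-C\delta)$. Small displacements $\eta$ change each distance by a factor $1+O(\eta)$. ∎

Displacing the points of the periodic configuration independently at random also gives

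$$\limsup_{\theta\to0}f_\theta(h)\le c_0h^q .\tag{9}$$

We first treat $0<\alpha\le D$. Put $\Lambda=\ln(V/N)=\ln(1/u)$ and $Z=V^{-N}\int e^{-\beta H}$. Let $\Pr$ refer to independent uniform positions.

**Lemma 2.** *As $N$ and $\Lambda$ tend to infinity independently, uniformly in $y\in[0,1]$ and $\beta>0$,*

$$\Pr(H\le-Ne_\alpha y)\le\exp\big[-N\Lambda\big(y^{1/(1+\gamma)}-o(1)\big)\big],\tag{10}$$

$$N^{-1}\ln Z=\max(0,\beta e_\alpha-\Lambda)+o(\beta+\Lambda).\tag{11}$$

*Proof.* Divide the torus into $\mathcal N$ cells of a side $\ell$ between $\delta^{-2/D}$ and $2\delta^{-2/D}$. Call a cell heavy if its density exceeds $\delta$. If the heavy cells hold $m$ particles, there are at most $\delta m$ of them. For $u\ell^D\le1$, the probability of a given $m\ge1$ is therefore at most

$$\binom Nm\sum_{1\le j\le\delta m}\binom{\mathcal N}j\Big(\frac j{\mathcal N}\Big)^m\le C_\delta^N\,u^{(1-\delta)m}.$$

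For large $N$, pairs closer than $10\sqrt D\,\ell$ have nonnegative energy. At larger distances the particles of the light cells can be smeared over their cells, which gives a density at most $\delta$ and a mass at most $N$. Splitting at distance $(N/\delta)^{1/D}$ shows that they attract any particle with energy at most $C\delta^{\alpha/D}$. Lemma 1(c), applied to the particles of the heavy cells, now gives

$$H\ge-N\big[e_\alpha(m/N)^{1+\gamma}+C\delta^{\alpha/D}\big].$$

Summing over $m$ and letting $\delta\to0$ proves (10) and the upper bound in (11).

The balls of Lemma 1 give $Z\ge N!\,(\omega\eta^D/V)^Ne^{\beta N(e_\alpha-\delta)}$. Configurations with all distances above $\ell$ give $Z\ge(1-\omega\ell^Du)^Ne^{-C\beta N\ell^{-n}}$. These two estimates prove the lower bound. ∎

*Proof of Theorem 3(a).* Here $t=\lim\Lambda/(\beta e_\alpha)$. For $t>0$ we may differentiate (11) away from the kink, because $\ln Z$ is convex in $\beta$. For $t=0$ use $\min H\le\langle H\rangle\le-\theta\ln Z$. ∎

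*Proof of Theorem 1.* Let a prime denote $\partial/\partial\Lambda$ at fixed $N$, $\beta$ and positions relative to the box. The cutoff scales with the box. Hence $H'=(\alpha U_\alpha-nU_n)/D$ and $|H''|\le C(U_n+U_\alpha)$, and

$$\beta pV=N+(\ln Z)',\qquad \beta V^2\,\partial_Vp=-N-(\ln Z)'+(\ln Z)'' ,\tag{12}$$

where $(\ln Z)'=-\beta\langle H'\rangle$ and $(\ln Z)''=\beta^2\,\mathrm{Var}\,H'-\beta\langle H''\rangle$.

*Lower bound.* Let $\alpha<D$, so that $\gamma>0$. Fix a large $\Lambda_1$ and let $N$ be large. For $\Lambda\in[\Lambda_1,2\Lambda_1]$ define $\beta(\Lambda)$ by $\langle H\rangle=-Ne_\alpha/2$. By (11) and convexity this smooth function exists, and $\beta e_\alpha/\Lambda$ is as close to 1 as we wish if $\Lambda_1$ is large. By the mean value theorem there is a point where $d\beta/d\Lambda\ge1/(2e_\alpha)$. We work at this point. Lemma 1(a) gives $\langle U_n+U_\alpha\rangle\le CN$ there.

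Choose $\zeta>0$ with $(\frac12-\zeta)^{1/(1+\gamma)}>\frac12+\zeta$. By (10) and (11), the Gibbs probability of $|H/(Ne_\alpha)+\frac12|\le\zeta$ is at most $e^{-cN}$. The energy thus avoids its own mean, and $\mathrm{Var}\,H\ge cN^2$. Differentiating the equation that defines $\beta(\Lambda)$ gives

$$\beta\,\mathrm{Cov}(H,H')=\langle H'\rangle-\frac{d\beta}{d\Lambda}\,\mathrm{Var}\,H\le-\frac{\mathrm{Var}\,H}{3e_\alpha}.$$

The Cauchy-Schwarz inequality yields $\beta^2\,\mathrm{Var}\,H'\ge cN^2$. All other terms of (12) are $O(N)$, so $\partial_Vp>0$.

At this same $\beta$, (11) shows that $\ln Z$ is larger at $\Lambda/2$ than at $\Lambda$. Hence $\beta pV<N$ at some smaller volume. Therefore $T_c/T_0\ge1/\beta\ge e_\alpha/(3\Lambda_1)$.

*Upper bound.* If $\beta pV<N$, then $\langle U_n\rangle<\langle U_\alpha\rangle$, and Lemma 1(a) gives $\langle U_n\rangle\le CN$. But (7), applied to the most populated of a bounded number of subcubes, gives $U_n\ge cNu^{n/D}$. Hence $u\le C_1$. It suffices to show that $\partial_Vp<0$ for $u\le C_1$ and small $\beta$.

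We use the canonical cluster expansion [17], with $\Lambda$ shifted by a complex number in a small fixed disk. By Lemma 1(a), any $m$ particles have $\mathrm{Re}\,H\ge\frac12U_n-2U_\alpha\ge-Cm$. The complex pair potential $w$ satisfies $|w|\le2r^{-n}+2r^{-\alpha}/N^*$. Put $J=\int\min(2,\beta|w|)$. Splitting at distances $1$ and $N^{1/D}$ gives $uJ\le C\beta^{D/n}$ for $\beta\le1$.

Expand $Z$ in disjoint sets $I$ of $m\ge2$ labels, with connected-graph weights $\phi(I)$. The tree-graph inequality [18], in its complex form [19], bounds the sum over connected graphs by $e^{Cm}$ times the sum over trees of $\prod\min(2,\beta|w|)$. Thus $|\phi(I)|\le e^{Cm}m^{m-2}(J/V)^{m-1}$, and for any prescribed $\delta\le1$,

$$\sum_{I\ni i}|\phi(I)|\,e^{|I|}\le\sum_{m\ge2}e^{Cm}(uJ)^{m-1}\le\delta$$

once $\beta$ is small. The Kotecký-Preiss criterion [20] gives $Z\neq0$ and $|\ln Z|\le\delta N$ in the disk. By Cauchy's estimates, the second expression in (12) equals $-N+O(\delta N)<0$. ∎

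We turn to $\alpha=D+\epsilon$, with $\epsilon>0$ small. For a stationary point process $\nu$, let $u$, $R$, $A$ and $\sigma$ be its density, its means of $U_n$ and $U_\alpha$ per unit volume, and its entropy per unit volume. Entropy is taken relative to the Lebesgue-Poisson measure. It satisfies $\sigma\le u(1-\ln u)$, and $\sigma$ is at most the entropy per unit volume of the restriction of $\nu$ to any cube.

The potential is superstable, has a nonintegrable core and has an integrable tail. Georgii's variational principle [21] therefore gives

$$p=\max_\nu\mathcal P(\nu),\qquad \mathcal P=\mu u+\theta\sigma-R+A,\tag{13}$$

where $\nu$ has finite $R$ and $\sigma$. The functional $\mathcal P$ is affine. Its maximizers, the equilibrium states, have densities in $[u_-,u_+]$. Likewise, $f_\theta(u)$ is the infimum of $R-\theta\sigma$ at density $u$.

A dilation of volumes by $\xi$ maps $(u,R,A,\sigma)$ to $\xi^{-1}(u,\xi^{-n/D}R,\xi^{-\alpha/D}A,\sigma+u\ln\xi)$. Since $\xi=1$ is optimal, every equilibrium state obeys the virial identity

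$$p=\theta u+(nR-\alpha A)/D.\tag{14}$$

Let $M$ be the second moment of the number of particles in a unit cube. Lemma 1(a), (7) and a dilation give

$$A\le\tfrac14R+Cu,\qquad R\ge cu^q,\qquad M\le C(1+R).\tag{15}$$

**Lemma 3.** *Fix $\bar e>e_D$ and let $\epsilon$ be small. There are continuous functions $\mu_1(\theta)$ and $u_1(\theta)>0$, independent of $\epsilon$, such that $u_-<u_+$ implies $\mu\ge\mu_1$, $u_-\ge u_1$ and $p\ge\theta u_1$. The function $u_1$ increases to infinity, and $\theta\ln u_1\to-\bar e$ as $\theta\to0$. At condensation points, $u_+$, $\theta$, $p$ and $\mu$ are bounded above by a constant.*

*Proof.* By Lemma 1(b), $H\ge-\bar em$. Let $w$ be the reduced pair potential and $\hat C=\int(1-e^{-\beta|w|})$, so that $\hat C\le C(\beta^{D/n}+\beta)$. Procacci and Yuhjtman [18] bound the $m$th Mayer coefficient by $e^{\beta\bar em}m^{m-2}\hat C^{m-1}/m!$. Hence $p$ is analytic for activities up to

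$$z_1=e^{\beta\mu_1}=c\,e^{-\beta\bar e}/(\beta^{D/n}+\beta).$$

For small $c$, the same bound for soft spheres, whose pressure is lower, gives $p(\mu_1)\ge\theta z_1/2$. Stability gives $p(\mu)\le\theta e^{\beta(\mu+\bar e)}$. By convexity on $[\mu_1-\bar e-2\theta,\mu_1]$, the density at $\mu_1$ is at least $u_1=\theta z_1/(3\bar e+6\theta)$. This proves the claims about $\mu_1$ and $u_1$.

At a condensation point, $p<\theta u$ also holds at nearby points of differentiability on the right. There (14) gives $R<A$, and (15) gives $u\le C$. So $u_1(\theta)\le u_+\le C$, which bounds $\theta$. Finally $\mu-f_\theta(1)\le p<\theta u_+\le C$. ∎

The next lemma shows that every pure phase, at positive $\epsilon$, nearly solves the van der Waals problem. Its proof is an energy-entropy comparison in the spirit of [8]. It yields a bound on long-wavelength fluctuations that plays the role of the infrared bound of [22], without reflection positivity.

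**Lemma 4.** *Uniformly for $\theta$ and $\mu$ bounded above,*

$$|p-p_W|\le C\epsilon,\qquad \Phi(u_\pm)\ge p_W-C\epsilon .$$

*Proof. Step 1: decomposition into scales.* Since $p\ge0$ and $\sigma\le1$, (13) and (15) bound $u$, $R$, $M$ and $p$ for all equilibrium states.

Let $g$ be a smooth radial probability density supported in the unit ball. Put $g_s(x)=s^{-D}g(x/s)$ and $\lambda(ds)=\epsilon s^{-1-\epsilon}ds$, so that $\lambda([1,\infty))=1$. By homogeneity,

$$\frac{|x|^{-\alpha}}{N^*}=\omega_\epsilon\int_0^\infty (g_s*g_s)(x)\,\lambda(ds),\qquad \frac1{\omega_\epsilon}=D\int_0^\infty r^{\alpha-1}(g*g)(r)\,dr,$$

and $\omega_\epsilon=\omega+O(\epsilon)$. The scales $s<1$ contribute a potential that vanishes beyond distance 2 and is at most $C\epsilon r^{-n}$. Subtract it from the core. This leaves a potential between $0$ and $r^{-n}$, with energy density $R_0=(1+O(\epsilon))R$.

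Let $\varphi_s(x)=\sum_ig_s(x-x_i)$ and $Q_s=\langle\varphi_s(0)^2\rangle$. Then

$$\mathcal P=(\mu-\mu_\epsilon)u+\theta\sigma-R_0+\frac{\omega_\epsilon}2\int_1^\infty Q_s\,\lambda(ds),\tag{16}$$

where $\mu_\epsilon=O(\epsilon)$ removes the self-interaction. Every state has $Q_s\ge u^2$, so $p\ge p_W-C\epsilon$. It remains to prove that

$$\int_1^\infty(Q_s-u^2)\,\lambda(ds)\le C\epsilon\tag{17}$$

for an equilibrium state $\nu$ at a point where $p$ is differentiable in $\mu$. Indeed, (17) gives $p\le\Phi(u)+C\epsilon$, and one-sided limits in $\mu$ then give the lemma.

*Step 2: sorting blocks by density.* Let $B=[0,\ell]^D$ with $\ell=2^j$, $j\ge0$. Let $\pi_m$ be the probability that $B$ holds $m$ particles, and put $b=m/\ell^D$. For each $m$, place independent samples of the configuration in $B$, conditioned on $m$, on a cubic lattice of spacing $\ell+1$. Shift the result uniformly at random. This defines stationary states $\nu_m$, and $p\ge\sum_m\pi_m\mathcal P(\nu_m)$.

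Denote averages with the weights $\pi_m$ by a bar, and put $\tau=(\ell/(\ell+1))^D$. Then

$$\bar u=\tau u,\qquad\bar\sigma\ge\tau\sigma-C\ell^{-1/2},\qquad\bar R_0\le\tau R_0+C/\ell .$$

For the entropy, conditioning costs $-\sum\pi_m\ln\pi_m\le1+\ln(1+u\ell^D)$ per block. For the repulsion, note that distinct blocks are at distance at least 1. Bound the product of the occupation numbers of two unit cubes by the mean of their squares. As $n>D+1$, the averaged repulsion between blocks is at most $CM\ell^{D-1}$ per block.

Let $B_s$ be the set of points of $B$ at distance at least $s$ from its boundary. In the state $\nu_m$ the mean of $\varphi_s$ is $\tau b$, so $\langle\varphi_s^2\rangle=(2\tau-1)b^2+\langle(\varphi_s-b)^2\rangle$. In the last term keep only the points of $B_s$, where $\varphi_s$ depends on one block alone. This gives $\bar Q_s\ge\tau(Q_s+\Delta_s)-C/\ell$, where

$$\Delta_s=\langle b^2\rangle-Q_s+\ell^{-D}\int_{B_s}\langle(\varphi_s(x)-b)^2\rangle\,dx$$

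is computed in $\nu$. Insert these bounds in (16) and use $\mathcal P(\nu)=p\le C$. We obtain

$$\int_1^\infty\Delta_s\,\lambda(ds)\le C\ell^{-1/2}.\tag{18}$$

*Step 3: Fourier analysis.* Let $S(dk)$ be the spectral measure of the density fluctuations of $\nu$, so that $Q_s-u^2=\int\hat g(sk)^2S(dk)$. Since $\hat g>\frac12$ on the unit ball, $S(|k|\le K)\le4Q_{1/K}\le CK^{2D}$ for $K\ge1$.

Moreover $S(\{0\})=0$. Otherwise the spatially averaged density would be random. Conditioning on it would produce equilibrium states of different densities, contrary to differentiability.

Put $\chi=\ell^{-D}\int_Be^{ikx}dx$, $y=\hat g(sk)$ and $t=\ell|k|$. Then $\Delta_s=\int d_s(k)S(dk)$, with

$$d_s=|\chi|^2-y^2+\ell^{-D}\int_{B_s}|ye^{ikx}-\chi|^2dx\tag{19}$$

$$\phantom{d_s}=2|\chi|^2(1-y)-\ell^{-D}\int_{B\setminus B_s}|ye^{ikx}-\chi|^2dx .\tag{20}$$

Note that $|B\setminus B_s|\le2Ds\ell^{D-1}$ and $y^2\le C\min(1,(s|k|)^{-2D-2})$. We now bound $\Psi(k)=\int_1^\infty d_s(k)\lambda(ds)$ from below.

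Let $0<t\le1$. For $s\le\ell$, (20) gives $d_s\ge-Ct^2s/\ell$, which contributes at least $-C\epsilon t^2\ell^{-\epsilon}$. For $s\ge\ell$ use (19), together with

$$|\chi|^2\ge1-\frac{t^2}{12},\qquad\int_\ell^\infty y^2\lambda(ds)\le\ell^{-\epsilon}-|k|^\epsilon+C\epsilon|k|^\epsilon .$$

Since $t^2\ell^{-\epsilon}\le|k|^\epsilon$, we get $\Psi\ge\frac12|k|^\epsilon$ for small $\epsilon$.

Let $t>1$. We claim that

$$d_s\ge-C\,(s/\ell)\min\big(1,(s|k|)^{-2D-2}\big).$$

For $s|k|\le1$ this follows from (20). For $s|k|>1$ we have $1-y\ge c_1>0$. If $2Ds/\ell\le c_1$, the first term of (20) absorbs the $|\chi|^2$ part of the second, leaving $-4Dy^2s/\ell$. If $2Ds/\ell>c_1$, use $d_s\ge-y^2$. This proves the claim. Integration gives $\Psi\ge-C\epsilon|k|^\epsilon/t$ for $|k|\le1$, and $\Psi\ge-C\ell^{-1}|k|^{-2D-2}$ for $|k|>1$.

*Step 4: induction over scales.* Put $I_j=\int_{|k|\le2^{-j}}|k|^\epsilon S(dk)$. By Step 3, (18) implies

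$$I_j\le C\epsilon\sum_{0\le i<j}2^{i-j}I_i+C2^{-j/2}.$$

For small $\epsilon$, induction gives $I_j\le C2^{-j/2}$. As $S$ has no atom at zero, for $\epsilon\le\frac14$ we have

$$S(|k|\le2^{-j})\le\sum_{i\ge j}2^{(i+1)\epsilon}I_i\le C2^{-j/4}.$$

Splitting the integral for $Q_s-u^2$ at $|k|=s^{-1/2}$ gives $Q_s-u^2\le Cs^{-1/8}$. Since $\int_1^\infty s^{-1/8}\lambda(ds)\le8\epsilon$, (17) follows. ∎

Little is known rigorously about $f_\theta$ at liquid densities. The following property of $p_W$ needs only its convexity and scaling.

**Lemma 5.** *For every $\kappa\geq1$, $\theta_c(\kappa)>0$. Suppose that at temperature $\theta$ the function $\Phi$ has two maximizers with $u_+>\kappa u_-$ and $p_W\le\theta u_+$. Then at every lower temperature, for some $\mu$, it has two consecutive maximizers for which both inequalities hold strictly.*

*Proof.* Put $u=\theta^{D/n}x$. A dilation gives $f_\theta(u)=\theta^{1+D/n}[f_1(x)+\frac Dnx\ln\theta]$. The maximizers are therefore the contact points of a supporting line $l(x)=\tilde\mu x-\tilde p$ of

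$$h_a(x)=f_1(x)-ax^2/2,\qquad a=\omega\theta^{D/n-1}.$$

The pressure condition reads $\tilde p\le x_+$. Also $\tilde p>0$, so contact points are positive.

Lowering $\theta$ raises $a$ to some $a'$. Then $h_{a'}$ lies strictly above its chord on $(x_-,x_+)$. Its convex envelope is thus a line $l'$ between two consecutive contact points $x'_-\le x_-$ and $x'_+\ge x_+$. The concave quadratic $l-l'-(a'-a)x^2/2$ is nonnegative at $x_\pm$ and nonpositive at $x'_\pm$. It has two positive roots, so it is negative at zero. This says that $\tilde p'<\tilde p\le x'_+$, which proves the second claim.

For the first, let $p_1(x)=xf_1'(x+)-f_1(x)$, a nondecreasing function. A contact point satisfies $0<\tilde p\le p_1(x)-ax^2/2$. Fix $x_2>\max(\kappa,p_1(1))$. For large $a$ there is no contact point in $[1,x_2]$. The gap containing this interval has ratio above $\kappa$, and $\tilde p\le p_1(1)<x_+$. ∎

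*Proof of Theorem 2.* Fix $\theta<\theta_c(\kappa)$. Lemma 5 provides $\mu_0$ and a closed interval $[x,y]$ strictly between two consecutive maximizers, with $y>\kappa x$ and $p_W<\theta y$. For $|\mu-\mu_0|\le\eta$, with $\eta$ small, $\Phi\le p_W-c$ on $[x,y]$. By Lemma 4, the true densities $u_\pm(\mu)$ avoid $[x,y]$ when $\epsilon$ is small.

At $\mu_0-\eta$ all maximizers lie below $x$, and at $\mu_0+\eta$ they all lie above $y$. By Lemma 4 the true densities do the same. They therefore jump across $[x,y]$, at a point where $p<\theta y$. Hence

$$\liminf T_c(\alpha;\kappa)/T_0\ge\theta_c(\kappa).$$

Together with Lemma 3, this proves (a) and (c).

Now let $\kappa>1$. Take condensation points of ratio $\kappa$ whose reduced temperatures tend to $\theta=\limsup T_c(\alpha;\kappa)/T_0$. By Lemma 3 we may assume that $\mu$ and $u_\pm$ converge. By Lemma 4 the limiting densities are maximizers of $\Phi$, with $u_+\ge\kappa u_->0$ and $p_W\le\theta u_+$. Lemma 5 gives $\theta\le\theta_c(\kappa')$ for every $\kappa'\in[1,\kappa)$. Thus (b) holds at every continuity point of the monotone function $\theta_c$. ∎

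*Proof of Theorem 3(b).* Let $u=\rho/\rho_0$ and $\Lambda=\ln(1/u)$. Since $n>2D$, we have $\epsilon/u\to0$.

If $\theta\Lambda\ge e_D+\delta$, Lemma 3 with $\bar e=e_D+\delta/2$ gives $u<u_1(\theta)$. So $u$ lies in no coexistence interval.

Let $\theta\Lambda\le e_D-\delta$, and put $\mu_0=-e_D+\delta/2$. By (6) and (9), $p_W(\mu_0)\ge\Phi(h_*)\ge h_*\delta/2-o(1)$. On the other hand, at any density $x$,

$$\Phi(x)\le x\big[\mu+\theta(1-\ln x)+\omega x/2\big].\tag{21}$$

Lemma 4 then keeps $u_-(\mu_0)$ away from zero. If $u$ were equal to $u_+(\mu)$ or $u_-(\mu)$ for some $\mu$, we would therefore have $\mu<\mu_0$. Lemma 4 and (21) would give

$$0\le p_W\le\Phi(u)+C\epsilon\le u\,[-\delta/2+o(1)]<0 .$$

This is impossible, so $u$ lies strictly inside a jump of the density. ∎

To summarize, $N^*$ remains the variable that connects the extensive and nonextensive regimes, but it enters through the powers (2), which depend on the repulsive core. The linear law of [4] fails for every finite $n>2D$. It is recovered only in the formal hard-core limit $n\to\infty$, in agreement with [5]. For $n=12$, the pair $(T_c,P_c)$ diverges as $\alpha\downarrow D$ with exponents $(4/3,5/3)$ in three dimensions and $(6/5,7/5)$ in two.

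Small simulations could easily miss the difference. For $D=3$ and $\alpha=2$, the data of [4] cover only $6\le N^*\le21$, and the true exponent is $6/5$. The negative intercepts of the linear fits reported there are what a convex power would produce.

Three points are left open. First, Theorem 1 gives the order of $T_c(\alpha;N)$ but not an amplitude. Second, at $\alpha=D$ exactly we have proved the upper bound and, by Theorem 3(a), a jump of the energy at temperatures arbitrarily close to the order $T_0$, but not a loop in the finite-$N$ isotherm. Third, Theorem 2 identifies the amplitude $\theta_c(1)$ only when $\kappa\downarrow1$ after $\alpha\downarrow D$. We have not excluded vanishingly small density jumps above it, nor shown that the coexistence curve closes continuously.

---

[1] C. Tsallis, Fractals **3**, 541 (1995).

[2] P. Jund, S. G. Kim and C. Tsallis, Phys. Rev. B **52**, 50 (1995).

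[3] J. R. Grigera, Phys. Lett. A **217**, 47 (1996).

[4] S. Curilef and C. Tsallis, Phys. Lett. A **264**, 270 (1999); cond-mat/9911152.

[5] B. P. Vollmayr-Lee and E. Luijten, Phys. Rev. E **63**, 031108 (2001).

[6] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[7] P. J. Camp, Phys. Rev. E **67**, 011503 (2003).

[8] K. Johansson, Commun. Math. Phys. **169**, 521 (1995).

[9] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[10] Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825.

[11] D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.

[12] OpenAI, *A continuum temperature singularity for a radial pair potential* and *A radial continuum phase transition with algebraic decay*, preprints (2026), github.com/openai/math.

[13] P. Hertel and W. Thirring, Commun. Math. Phys. **24**, 22 (1971).

[14] D. P. Hardin and E. B. Saff, Adv. Math. **193**, 174 (2005).

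[15] P.-H. Chavanis, Phys. Rev. E **65**, 056123 (2002).

[16] S. Jansen, W. König and B. Metzger, Ann. Appl. Probab. **25**, 930 (2015).

[17] E. Pulvirenti and D. Tsagkarogiannis, Commun. Math. Phys. **316**, 289 (2012).

[18] A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017).

[19] D. Ueltschi, arXiv:1705.05353.

[20] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[21] H.-O. Georgii, Probab. Theory Relat. Fields **99**, 171 (1994); J. Stat. Phys. **80**, 1341 (1995).

[22] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
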